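\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{SCP}{Cancellation Problem for Semisimple Groups}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Exotic square roots of special linear and symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
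For every $n\geq5$ we construct smooth simply connected complex affine varieties $X$ such that $X\times X\cong\SL_n\times\SL_n$ and $X\times\SO_{2n}\cong\SL_n\times\SO_{2n}$ as algebraic varieties, while $X$ is not homotopy equivalent to any Lie group. They belong to an explicit family in which we determine exactly which products are isomorphic. Every symplectic group of rank at least two has exotic square roots of the same kind.
\end{abstract}
\maketitle

\section*{Introduction}

The subject of this article is the following question.

\begin{SCP}
Let $G$ be a complex semisimple group and let $X$ be a variety. Suppose that $X\times X\cong G\times G$, or that $X\times G'\cong G\times G'$ for some semisimple group $G'$. Must $X$ be isomorphic to the underlying variety of $G$?
\end{SCP}

For tori the corresponding question has a positive answer, since a retract of a torus is a torus \cite{GN}. For general affine varieties, Dubouloz \cite{Du} showed that a factor $\C^*$ cannot be cancelled. Dubouloz and Poloni \cite{DP} found explicit hypersurfaces with this defect, and used them to produce nonisomorphic affine varieties with isomorphic squares. Such pairs also exist among abelian varieties \cite{Poo}. These mechanisms change at most the fundamental group: if $X$ and $Y$ become isomorphic after multiplication by a torus or an affine space, then their universal covers are homotopy equivalent. On the side of semisimple groups, Popov \cite{Pop} proved that a simply connected one is determined among algebraic groups by its variety. He also found restrictions on the direct factors of the variety of a semisimple group; for instance, such a factor is never a curve or a surface.

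We show that both parts of the problem have a negative answer, and that even the homotopy type of $X$ is not determined. Throughout, the subscript of a classical group is the size of its matrices.

\begin{thmA}
Let $G=\SL_n$ with $n\geq5$, or $G=\Sp_n$ with $n\geq4$ even. There is a smooth simply connected affine variety $X$, not homotopy equivalent to any Lie group, for which there are isomorphisms of varieties
\[X\times X\cong G\times G\qquad\text{and}\qquad X\times\SO_{2n}\cong G\times\SO_{2n}.\]
\end{thmA}

For special linear groups, a whole finite abelian group embeds in the failure of unique factorization.

\begin{thmB}
Let $n\geq5$ and let $U_n$ be the group of units of $\Z/(n-1)!$ that are congruent to $1$ modulo $8$. There are smooth simply connected affine varieties $X_a$, $a\in U_n$, with $X_1=\SL_n$, such that the following are equivalent for all $k\geq1$ and $a_j,b_j\in U_n$:
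\begin{enumerate}
\item $X_{a_1}\times\cdots\times X_{a_k}$ and $X_{b_1}\times\cdots\times X_{b_k}$ are isomorphic varieties;
\item these two products are homotopy equivalent;
\item $a_1\cdots a_k=b_1\cdots b_k$ in $U_n$.
\end{enumerate}
Moreover, $X_a\times\SO_{2n}\cong\SL_n\times\SO_{2n}$ for all $a\in U_n$.
\end{thmB}

The homotopy types that occur here are classical. For $G=\Sp_4$, the variety $X$ is an algebraic model of the manifold of Hilton and Roitberg \cite{HR}. The others are models of the $H$-spaces studied by Zabrodsky \cite{Za1,Za2}, and non-cancellation and non-unique square roots for such spaces are well known in topology \cite{HMR,Si,Za2}. What is new is that the identities hold biregularly. This does not follow from the topological results, since even diffeomorphic affine varieties are rarely isomorphic.

The plan of the proof is borrowed from \cite[Section 4]{DP}. There, two fibrations over $\C^*$ with finite monodromy are pulled back by a monomial automorphism of $\C^*\times\C^*$ whose matrix is congruent to a diagonal one. We replace $\C^*$ by an odd-dimensional affine quadric $Q$, and monomial automorphisms by words in reflections. Two things then have to be supplied. Finiteness of the monodromy is replaced by a torsion statement, which we deduce from a theorem of Asok, Fasel and Hopkins \cite{AFH}. Also, reflections do not commute, so the words must be chosen to kill a secondary obstruction.

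Section 1 introduces the varieties $X_a$ and proves the torsion statement. The isomorphisms are constructed in Section 2. Section 3 distinguishes the homotopy types. Section 4 derives the two theorems and gives examples that are explicit hypersurfaces.

\section{Torsors over odd-dimensional quadrics}

All varieties are defined over $\C$. We fix $n\geq4$ and let $(G,H)$ be either $(\SL_n,\SL_{n-1})$ or, if $n$ is even, $(\Sp_n,\Sp_{n-2})$.

\subsection{Power maps and the varieties $X_a$}

Let $q(\xi,\eta)=\sum_{i=1}^n\xi_i\eta_i$ and $\SO_{2n}=\SO(q)$. Let $Q=\{q=1\}\subset\A^{2n}$, with base point $o=(e_1,e_1)$. The group $G$ acts transitively on $Q$ by $g(\xi,\eta)=(g\xi,{}^tg^{-1}\eta)$, and the stabilizer of $o$ is $H$. So the orbit map $\pi:G\to Q$ is an $H$-torsor. Recall that all $H$-torsors are Zariski locally trivial.

For $x\in Q$, let $s_x$ be the orthogonal reflection with $s_x(x)=-x$, and put
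\[\gamma(x)=s_xs_o\in\SO_{2n}.\]
This defines a morphism $\gamma:Q\to\SO_{2n}$ with $\gamma(o)=1$.

\begin{notation}
For an odd integer $a$, we define $\phi_a:Q\to Q$ by $\phi_a(x)=\gamma(x)^{(a-1)/2}x$, and we set
\[X_a=\{(x,g)\in Q\times G\mid \phi_a(x)=\pi(g)\}.\]
\end{notation}

The first projection makes $X_a$ an $H$-torsor over $Q$. Hence $X_a$ is smooth, affine and simply connected, and $X_1\cong G$. The quadric $Q$ retracts by deformation onto the sphere $S^{2n-1}=\{\eta=\bar\xi\}$. On this sphere, $\phi_a$ sends $(\cos t)\,o+(\sin t)\,p$ to $(\cos at)\,o+(\sin at)\,p$ for every unit vector $p\perp o$. This is the usual power map, which has degree $a$ because the sphere has odd dimension.

\subsection{A torsion property}

We work in the category of motivic spaces of Morel and Voevodsky \cite{MV}. We write $[\,\cdot\,,\cdot\,]$ for pointed $\A^1$-homotopy classes, and $f\simeq f'$ if $f$ and $f'$ agree in the unpointed $\A^1$-homotopy category. The following three facts are used.

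\begin{itemize}
\item[(H1)] There are equivalences $Q\simeq\A^n\setminus0\simeq S^{n-1}\wedge\Gm^{\wedge n}$, and $[Q,Q]\cong GW(\C)=\Z$ is generated by the identity \cite[Corollary 6.43]{Mo}. By complex realization, the class of a pointed morphism $Q\to Q$ is therefore its topological degree.
\item[(H2)] For a smooth affine variety $U$, isomorphism classes of $H$-torsors over $U$ are in natural bijection with unpointed $\A^1$-homotopy classes of maps $U\to BH$ \cite[Theorem 1]{AHW}. For $d\geq2$ there are $\A^1$-fiber sequences $\A^d\setminus0\to B\SL_{d-1}\to B\SL_d$ and, for $d$ even, $\A^d\setminus0\to B\Sp_{d-2}\to B\Sp_d$ \cite[Theorem 2.2.5 and Section 2.4]{AHW}.
\item[(H3)] For $d\geq2$, the fundamental class $\A^d\setminus0\to K(\Z(d),2d-1)$ is a rational $\A^1$-weak equivalence \cite[Introduction, Theorem 5(1)]{AFH}. In particular, it induces isomorphisms on the sheaves $\pi_i^{\A^1}\otimes\QQ$ for $i\geq2$.
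\end{itemize}

\begin{lemma}\label{lem:torsion}
For every $k\geq1$, the abelian group $[Q^{\wedge k},BH]$ is torsion.
\end{lemma}

\begin{proof}
By (H1), $Q^{\wedge k}\simeq S^i\wedge\Gm^{\wedge j}$ with $i\geq3$ and $j\geq n$. Using the fiber sequences in (H2) and induction on $d$, it suffices to show that $[S^{i-1}\wedge\Gm^{\wedge j},\A^d\setminus0]$ is torsion for $2\leq d\leq n-1$. This group is the value at $\C$ of the $j$-fold contraction of $\pi^{\A^1}_{i-1}(\A^d\setminus0)$ \cite[Theorem 6.13]{Mo}, and contraction commutes with $\otimes\,\QQ$. By (H3), its rationalization is thus the motivic cohomology group $H^{2d-i-j}(\mathrm{Spec}\,\C,\QQ(d-j))$. This vanishes because $d-j<0$.
\end{proof}

\begin{notation}
We denote by $\omega\in[Q,BH]$ the class of the torsor $\pi$, and by $m$ its order, which is finite by Lemma \ref{lem:torsion}.
\end{notation}

By (H1), the pullback of $\pi$ along a pointed morphism $Q\to Q$ of degree $a$ has class $a\omega$. In particular, $X_a$ has class $a\omega$, and up to isomorphism it depends only on $a$ modulo $m$.

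\begin{lemma}\label{lem:suslin}
If $G=\SL_n$, then $m$ divides $(n-1)!$.
\end{lemma}

\begin{proof}
By Suslin's theorem \cite{Su}, there is a morphism $\sigma:Q\to\SL_n$ with first column $(\xi_1,\xi_2,\xi_3^2,\ldots,\xi_n^{n-1})$. Replacing $\sigma$ by $\sigma\cdot\sigma(o)^{-1}$ does not change this column and makes $\sigma$ pointed. Then $\pi\circ\sigma$ has degree $(n-1)!$. Since $\omega\circ\pi$ is null, we get $(n-1)!\,\omega=0$.
\end{proof}

The next lemma plays the role of finite monodromy.

\begin{lemma}\label{lem:twist}
Let $T=Q$ or $T=Q\wedge Q$, and let $\delta:T\to\SO_{2n}$ and $\theta:Q\to BH$ be pointed maps. There is an integer $N\geq1$ such that, for every $j\in N\Z$, the map
\[T\times Q\to BH,\qquad(t,x)\mapsto\theta\big(\delta(t)^jx\big)\]
is $\A^1$-homotopic to $\theta\circ\pr_2$.
\end{lemma}

\begin{proof}
Let $\mathcal{M}$ be the internal space of unpointed maps from $Q$ to $BH$ in motivic spaces, with base point $\theta$. The fiber of the evaluation $\mathcal{M}\to BH$ at $o$ is the space of pointed maps, again based at $\theta$. This fiber is a loop space, because $Q$ is a suspension. So a translation moves its base point to the constant map, and we obtain an exact sequence of abelian groups
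\[[T\wedge Q,BH]\longrightarrow[T,\mathcal{M}]\longrightarrow[T,BH].\]
By Lemma \ref{lem:torsion}, $[T,\mathcal{M}]$ is torsion.

The pointed map $\SO_{2n}\to\mathcal{M}$, $g\mapsto\theta\circ g$, induces a homomorphism $[T,\SO_{2n}]\to[T,\mathcal{M}]$. By the Eckmann--Hilton argument, the group law on $[T,\SO_{2n}]$ is pointwise multiplication. Let $N$ be the order of the image of $\delta$. For $j\in N\Z$, the image of $\delta^j$ is homotopic to the constant map with value $\theta$. The lemma follows by adjunction.
\end{proof}

\section{Automorphisms of $Q\times Q$ and isomorphic products}

Consider the two automorphisms of $Q\times Q$ given by
\[u(x,y)=(\gamma(y)x,\,y),\qquad v(x,y)=(x,\,\gamma(x)y).\]
A \emph{word} is an element $w$ of the free group on $u$ and $v$. We write $(w_1,w_2)$ for the components of the corresponding automorphism, and $\rho(w),\rho'(w)\in\Z$ for the exponent sums of $u$ and of $v$ in $w$. Let $D$ be the homomorphism from words to $\SL_2(\Z)$ defined by
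\[D(u)=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad D(v)=\begin{pmatrix}1&0\\2&1\end{pmatrix}.\]
We will describe $w_1$ and $w_2$ by means of the morphisms $Q\times Q\to\SO_{2n}$
\[A=\gamma\circ\pr_1,\qquad B=\gamma\circ\pr_2,\qquad C=ABA^{-1}B^{-1}.\]

\begin{lemma}\label{lem:central}
The morphism $C$ factors through a pointed map $\overline{C}:Q\wedge Q\to\SO_{2n}$. Its class commutes with those of $A$ and $B$ in the group $[Q\times Q,\SO_{2n}]$.
\end{lemma}

\begin{proof}
The first assertion holds because $C(x,o)=C(o,y)=1$. Likewise, the commutator of $C(x,y)$ and $\gamma(z)$ defines a map $Q\wedge Q\wedge Q\to\SO_{2n}$. The commutator of $C$ and $A$ is the composite of this map with $(x,y)\mapsto x\wedge y\wedge x$. The latter is null-homotopic, since the reduced diagonal $Q\to Q\wedge Q$ of a suspension is null-homotopic. The same argument applies to $B$.
\end{proof}

\begin{lemma}\label{lem:normal}
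Let $N\geq1$ and let $w$ be a word with $D(w)=\left(\begin{smallmatrix}\alpha&\beta\\ \beta'&\alpha'\end{smallmatrix}\right)$. Suppose that $\beta$, $\beta'$, $\rho(w)$ and $\rho'(w)$ are divisible by $8N$. Then there are $j,k,j',k'\in N\Z$ such that
\[w_1\simeq B^jC^k\cdot(\phi_\alpha\circ\pr_1)\qquad\text{and}\qquad w_2\simeq A^{j'}C^{k'}\cdot(\phi_{\alpha'}\circ\pr_2).\]
\end{lemma}

\begin{proof}
Let $F$ be the free group on the letters $A$ and $B$. Each $g\in F$ defines a morphism $Q\times Q\to\SO_{2n}$. Let $g\mapsto g^*$ be the anti-automorphism of $F$ that fixes $A$ and $B$. Conjugation by $s_o$ inverts $A$ and $B$, so $s_og^{-1}s_o=g^*$ as morphisms. Since $s_{gx}=gs_xg^{-1}$, it follows that
\[\gamma(g\cdot x)=gAg^*\qquad\text{and}\qquad\gamma(g\cdot y)=gBg^*.\]
Thus, for every word $w$, we have $w_1=g_1\cdot x$ and $w_2=g_2\cdot y$, where $g_1,g_2\in F$ are defined inductively. For the empty word, $g_1=g_2=1$. Passing from $w$ to $u^rw$ replaces $g_1$ by $(g_2Bg_2^*)^rg_1$, and passing from $w$ to $v^rw$ replaces $g_2$ by $(g_1Ag_1^*)^rg_2$.

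Let $\varepsilon_1,\varepsilon_2$ be the standard basis of $\Z^2$ and write $p\wedge p'=\det(p,p')$. Consider the group $\Z^2\times\frac12\Z$ with the law
\[(p,\kappa)(p',\kappa')=(p+p',\,\kappa+\kappa'+\tfrac12\,p\wedge p').\]
Map $F$ to this group by $A\mapsto(\varepsilon_1,0)$ and $B\mapsto(\varepsilon_2,0)$. Then
\begin{equation}\label{eq:heis}
B^jC^kA^i\mapsto\big((i,j),\,k-\tfrac12ij\big),\qquad A^{j}C^{k}B^{i}\mapsto\big((j,i),\,k+\tfrac12ij\big).
\end{equation}
Once $C$ is made central, every element of $F$ takes the form $B^jC^kA^i$. So by Lemma \ref{lem:central} and \eqref{eq:heis}, two elements of $F$ with the same image have the same class in $[Q\times Q,\SO_{2n}]$.

Let $(p_i,\kappa_i)$ be the image of $g_i$ and put $d_i=2p_i+\varepsilon_i$. The operation $*$ corresponds to $(p,\kappa)\mapsto(p,-\kappa)$. It fixes $g_1Ag_1^*$ and $g_2Bg_2^*$, so these two elements have images $(d_1,0)$ and $(d_2,0)$. Passing from $w$ to $u^rw$ therefore replaces $d_1$ by $d_1+2rd_2$, and passing to $v^rw$ replaces $d_2$ by $d_2+2rd_1$. Hence $d_1$ and $d_2$ are the rows of $D(w)$, and $d_1\wedge d_2=1$.

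In the first of these steps, $8\kappa_1$ increases by
\[4r\,d_2\wedge p_1=2r\,d_2\wedge(d_1-\varepsilon_1)=2r\,\varepsilon_1\wedge d_2-2r,\]
while $\beta=\varepsilon_1\wedge d_1$ increases by $2r\,\varepsilon_1\wedge d_2$. In the second, $8\kappa_2$ increases by $4r\,d_1\wedge p_2=2r-2r\,d_1\wedge\varepsilon_2$, while $\beta'=d_2\wedge\varepsilon_2$ increases by $2r\,d_1\wedge\varepsilon_2$. By induction, every word satisfies
\[8\kappa_1=\beta-2\rho(w)\qquad\text{and}\qquad8\kappa_2=2\rho'(w)-\beta'.\]
Under our hypothesis, this gives $\kappa_1,\kappa_2\in N\Z$. By \eqref{eq:heis}, $g_1$ has the same image as $B^jC^kA^i$, where
\[i=(\alpha-1)/2,\qquad j=\beta/2,\qquad k=\kappa_1+ij/2.\]
Here $j,k\in N\Z$ and $A^i\cdot x=\phi_\alpha(x)$, which proves the first formula. The second follows in the same way, with $j'=\beta'/2$ and $k'=\kappa_2-(\alpha'-1)j'/4$.
\end{proof}

\begin{lemma}\label{lem:word}
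Let $M$ be a positive multiple of $8$ and let $a\equiv1\pmod 8$ be prime to $M$. There is a word $w$ such that
\[D(w)\equiv\mathrm{diag}(a,a^{-1})\quad\text{and}\quad\rho(w)\equiv\rho'(w)\equiv0\pmod M.\]
\end{lemma}

\begin{proof}
Given an integer $\lambda=1+4s$ prime to $M$, choose $\mu$ with $\lambda\mu\equiv1\pmod M$ and put
\[h_\lambda^{\pm}=v^{\mp s\lambda}\,u^{\mp\mu}\,v^{\pm s}\,u^{\pm1}.\]
We have $D(v^{\pm s}u^{\pm1})=\left(\begin{smallmatrix}1&\pm2\\ \pm2s&\lambda\end{smallmatrix}\right)$, and the two remaining row operations give $D(h^\pm_\lambda)\equiv\mathrm{diag}(\lambda^{-1},\lambda)$ modulo $M$. The pair of exponent sums of $h_\lambda^\pm$ is $\pm\big(1-\mu,\,s(1-\lambda)\big)$.

Write $M=2^eM'$ with $M'$ odd. Choose $\lambda$ with $\lambda\equiv1\pmod{2^e}$ and $\lambda\equiv a^{-1}\pmod{M'}$. Since $a\equiv1\pmod8$, we can also choose $\nu$ with $\nu\equiv1\pmod{4M'}$ and $\nu^2\equiv a^{-1}\pmod{2^e}$. Set
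\[w=h_\nu^+\,h_\nu^-\,(h_\lambda^+)^{(1+M')/2}\,(h_\lambda^-)^{(1-M')/2}.\]
As $\nu^2\lambda\equiv a^{-1}\pmod M$, the matrix $D(w)$ is as required. The pair of exponent sums of $w$ is $M'\big(1-\mu,\,s(1-\lambda)\big)$. It is divisible by $M$ because $\lambda\equiv\mu\equiv1\pmod{2^e}$.
\end{proof}

\begin{prop}\label{prop:isos}
Let $a\equiv1\pmod8$ be prime to $m$, and let $b$ be odd. Then there are isomorphisms of varieties
\[X_a\times X_b\cong G\times X_{ab},\qquad X_a\times Q\cong G\times Q,\qquad X_a\times\SO_{2n}\cong G\times\SO_{2n}.\]
\end{prop}

\begin{proof}
Choose $N$ such that Lemma \ref{lem:twist} holds for $\delta=\gamma$ and $\delta=\overline C$, and for each of the finitely many classes $\theta\in\Z\omega$. Put $M=8Nm$. Changing $a$ by a multiple of $8m$ does not affect the statement, so we may assume that $a$ is prime to $M$. Let $w$ be the word given by Lemma \ref{lem:word}. We apply Lemma \ref{lem:normal} to $w$, and then Lemma \ref{lem:twist}, first with $\delta=\gamma$ and then with $\delta=\overline C$. For all $\theta\in\Z\omega$ this yields
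\[\theta\circ w_1\simeq\theta\circ\big(C^k\cdot(\phi_\alpha\circ\pr_1)\big)\simeq\theta\circ\phi_\alpha\circ\pr_1\simeq(\alpha\theta)\circ\pr_1.\]
Similarly, $\theta\circ w_2\simeq(\alpha'\theta)\circ\pr_2$. Since $\alpha\equiv a$ and $a\alpha'\equiv1$ modulo $m$, (H2) provides isomorphisms of $H$-torsors over $Q\times Q$
\[w_1^*G\cong\pr_1^*X_a\qquad\text{and}\qquad w_2^*X_{ab}\cong\pr_2^*X_b.\]
So the pullback of $G\times X_{ab}\to Q\times Q$ along the automorphism $w$ is $X_a\times X_b$, and the pullback of $G\times Q\to Q\times Q$ is $X_a\times Q$. This gives the first two isomorphisms.

For the third, consider the morphism $Q\times\SO_{2n}\to Q\times Q$, $(x,g)\mapsto(x,go)$. The automorphisms $(x,g)\mapsto(\gamma(go)x,g)$ and $(x,g)\mapsto(x,\gamma(x)g)$ of $Q\times\SO_{2n}$ lift $u$ and $v$. Hence $w$ lifts to an automorphism of $Q\times\SO_{2n}$, and the pullback of $G\times\SO_{2n}$ along this lift is $X_a\times\SO_{2n}$.
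\end{proof}

\begin{rem}
The first isomorphism is $H\times H$-equivariant and the other two are $H$-equivariant. They therefore pass to the bundles over $Q$ associated with any affine $H$-variety. For $n=1$, the quadric is $\C^*$ and $u,v$ are monomial automorphisms, which is the setting of \cite{DP}.
\end{rem}

\section{On the homotopy types of the varieties $X_a$}

In this section, varieties carry the Euclidean topology. The invariant that we use is a $K$-theoretic form of the one familiar from the study of the genus of an $H$-space \cite{Za2}. We give a direct proof of the statement that we need.

For a connected space $Z$ with the homotopy type of a finite complex, let $V(Z)$ be the quotient of $\widetilde H^*(Z;\QQ)$ by its square. Let $L(Z)\subset V(Z)$ be the image of $K^1(Z)$ under the Chern character. The pair $(V(Z),L(Z))$ is a homotopy invariant. It takes products to direct sums, because a rational class on $Z\times Z'$ that vanishes on $Z\vee Z'$ is decomposable.

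\begin{notation}
Let $I=\{1,2,\ldots,n-1\}$ if $G=\SL_n$, and $I=\{1,3,\ldots,n-1\}$ if $G=\Sp_n$. Let $R\subset\Z^I$ be the subgroup generated by the vectors $(k^i)_{i\in I}$, $k\in\Z$. It is a subring for componentwise multiplication. We put $z=(0,\ldots,0,(n-1)!)$ and
\[R_a=R+\Z\,\frac za\subset\QQ^I.\]
\end{notation}

Note that $R_a$ is an $R$-submodule of $\QQ^I$.

\begin{lemma}\label{lem:lattice}
We have $z\in R$. There is an isomorphism $V(X_a)\cong\QQ^I$ that maps $L(X_a)$ onto $R_a$ and the part of degree $2i+1$ onto the $i$-th coordinate line.
\end{lemma}

\begin{proof}
We recall some classical facts, see \cite{Bo} and \cite[Chapter IV]{SE}. The ring $H^*(G;\Z)$ is an exterior algebra on generators of degrees $2i+1$, $i\in I$, the last of which is pulled back from $Q$. The inclusions $\Sp_n\subset\SL_n$ and $H\subset G$, and the standard map $\Sigma\C\mathbb{P}^{n-1}\to\SL_n$, are surjective in integral cohomology. All these spaces have torsion-free cohomology, so the Atiyah--Hirzebruch spectral sequences degenerate and the three maps are also surjective in $K$-theory.

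The last map identifies $V(\SL_n)$ with $t\,\QQ[t]/(t^n)$, and $L(\SL_n)$ with the group generated by the classes $e^{kt}-1$, $k\in\Z$. In the basis $t^i/i!$ this group is $R$. Restriction to $\Sp_n$ is the projection onto the odd coordinates. So $L(G)=R$ in both cases. If $\zeta$ generates $K^1(Q)$, then $\mathrm{ch}(\zeta)$ generates $H^{2n-1}(Q;\Z)$. Its pullback to $G$ has image $\pm t^{n-1}=\pm z$, and so $z\in R$.

The projection $f:X_a\to G$ covers $\phi_a$ and is an isomorphism on fibers. By the Leray--Hirsch theorem, $f^*$ is an isomorphism in rational cohomology, and
\[K^1(X_a)=f^*K^1(G)+\zeta\cdot f^*K^0(G).\]
Identify $V(X_a)$ with $V(G)$ by $f^*$. Since $\phi_a$ has degree $a$, the pullback of $\mathrm{ch}(\zeta)$ along $X_a\to Q$ becomes $\pm z/a$. Hence $L(X_a)=R_a$.
\end{proof}

\begin{lemma}\label{lem:pic}
If $\tau R_b=R_a$ for some $\tau\in(\QQ^*)^I$, then $a\equiv\pm b\pmod{(n-1)!}$.
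\end{lemma}

\begin{proof}
We first observe:
\begin{itemize}
\item[$(*)$] if $l\in I$ and $r\in R$ satisfies $r_i=0$ for all $i<l$, then $l!$ divides $r_l$.
\end{itemize}
Indeed, let $\sum c_ix^i$ be the polynomial $x(x-1)\cdots(x-l+1)$ if $G=\SL_n$, and $\prod_{|j|\leq(l-1)/2}(x-j)$ if $G=\Sp_n$. It is monic of degree $l$, it involves only exponents in $I$, and its values on $\Z$ are divisible by $l!$. So the linear form $r\mapsto\sum c_ir_i$ maps $R$ into $l!\,\Z$, which proves $(*)$. In particular, $R_a\cap\QQ z=\Z\,z/a$.

Let a prime denote the projection that forgets the last coordinate. Then $\tau'R'=R'$, so $\tau'$ is a unit of the ring $R'$ and its entries are $\pm1$. We may multiply $\tau$ by the units $\pm1$ and $\pm((-1)^i)_{i\in I}$ of $R$. In this way we arrange that $\tau_i=1$ for all $i\in I$ with $i\leq2$. If $l<n-1$ were the first index with $\tau_l=-1$, then $l\geq3$, and $(*)$ applied to a lift of $1-\tau'$ to $R$ would give $l!\mid2$. Hence $\tau'=1$.

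Intersecting the equality $\tau R_b=R_a$ with $\QQ z$ gives $\tau_{n-1}=\pm b/a$. Finally $\tau=\tau\cdot1\in R_a$, so $\tau-1\in R_a\cap\QQ z=\Z\,z/a$. This says that $(n-1)!$ divides $\pm b-a$.
\end{proof}

\begin{prop}\label{prop:top}
Let $a_1,\ldots,a_k,b_1,\ldots,b_k$ be integers prime to $(n-1)!$. If $\prod X_{a_j}$ and $\prod X_{b_j}$ are homotopy equivalent, then $\prod a_j\equiv\pm\prod b_j\pmod{(n-1)!}$.
\end{prop}

\begin{proof}
Since $z^2=(n-1)!\,z$, for $a$ and $b$ prime to $(n-1)!$ we have
\[R_aR_b=R+\big(a\Z+b\Z+(n-1)!\,\Z\big)\frac z{ab}=R_{ab}.\]
A homotopy equivalence preserves degrees. By Lemma \ref{lem:lattice}, it therefore induces a matrix $P\in\mathrm{GL}_k(\QQ^I)$ that maps $\bigoplus R_{b_j}$ onto $\bigoplus R_{a_j}$. The determinants of $k$-tuples of elements of $\bigoplus R_{a_j}$ generate the group $\prod R_{a_j}=R_{a_1\cdots a_k}$, and likewise for the $b_j$. So $\det(P)R_{b_1\cdots b_k}=R_{a_1\cdots a_k}$, and Lemma \ref{lem:pic} applies.
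\end{proof}

\begin{cor}\label{cor:lie}
Suppose that $G\neq\SL_4$. If $a$ is prime to $(n-1)!$ and $a\equiv5\pmod{12}$, then $X_a$ is not homotopy equivalent to any Lie group.
\end{cor}

\begin{proof}
The variety $X_a$ is simply connected. By Leray--Hirsch, it has torsion-free cohomology and the same rational cohomology as $G$. Suppose that it is homotopy equivalent to a Lie group, which we may take to be compact. This group is simply connected, and it is simple because its third Betti number is $1$. The degrees of the generators of the rational cohomology determine the type of a simple group, except that they do not separate $B_r$ from $C_r$. But $\mathrm{Spin}(2r+1)$ has $2$-torsion for $r\geq3$ \cite{Bo}. So $X_a$ is homotopy equivalent to $G=X_1$.

If $n\geq5$, then $12$ divides $(n-1)!$, and this contradicts Proposition \ref{prop:top}. The remaining case $G=\Sp_4$ is treated in \cite{HR}. There $X_a$ has the homotopy type of a complex $S^3\cup e^7\cup e^{10}$. For $a=1$ the $7$-cell is attached by a generator of $\pi_6(S^3)=\Z/12$, and in general by $a$ times this generator. A homotopy equivalence between $X_a$ and $X_1$ restricts to one between the $7$-skeleta, which forces $a\equiv\pm1\pmod{12}$.
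\end{proof}

\section{Square roots and cancellation for classical groups}

\begin{proof}[Proof of Theorem A]
Write $8m\,(n-1)!=2^eM'$ with $M'$ odd, and choose $a$ with $a\equiv1\pmod{2^e}$ and $a\equiv-1\pmod{M'}$. Then $a^2\equiv1\pmod m$, so $X_{a^2}\cong G$. Proposition \ref{prop:isos}, with $b=a$, gives both isomorphisms for $X=X_a$. Since $3$ divides $M'$, we have $a\equiv5\pmod{12}$, and Corollary \ref{cor:lie} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{lem:suslin}, $X_a$ is well defined up to isomorphism for $a\in U_n$, and Proposition \ref{prop:isos} applies to every such $a$. This gives the last assertion. By induction, it also gives
\[X_{a_1}\times\cdots\times X_{a_k}\cong\SL_n^{k-1}\times X_{a_1\cdots a_k}.\]
So (3) implies (1), and (1) clearly implies (2). If (2) holds, then $\prod a_j=\pm\prod b_j$ in $\Z/(n-1)!$ by Proposition \ref{prop:top}. The sign is $+$, because both products are congruent to $1$ modulo $8$.
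\end{proof}

\begin{cor}
\begin{enumerate}
\item Let $n\geq5$ and let $r$ be the number of odd primes less than $n$. Then $\SL_n\times\SL_n$ has at least $2^r$ square roots, no two of which are homotopy equivalent.
\item For every $k\geq2$ there are an integer $n$ and a smooth affine variety $X$ such that $X^j\cong\SL_n^j$ if and only if $k$ divides $j$.
\end{enumerate}
\end{cor}

\begin{proof}
The group $U_n$ has at least $2^r$ elements of square $1$. It has an element of order $k$ as soon as $n\geq5$ exceeds a prime congruent to $1$ modulo $k$. Now apply Theorem B.
\end{proof}

After multiplication by an affine space, the examples become hypersurfaces with a very simple equation. For odd $a\geq1$, let $\Delta_a\subset\A^{n^2}$ be the hypersurface obtained from $\det(x_{ij})=1$ by replacing the entry $x_{11}$ with $x_{11}^a$.

\begin{prop}
For $G=\SL_n$, we have $\Delta_a\times\A^n\cong X_a\times\A^n$.
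\end{prop}

\begin{proof}
Let $W=\{(x,\eta)\in\Delta_a\times\A^n\mid\sum_i x_{i1}\eta_i=1\}$. Expanding the determinant along the first column gives a section $x\mapsto(x,\eta_0(x))$ of $W\to\Delta_a$. Then $(x,\eta,t)\mapsto(x,\eta+t\eta_0(x))$ is an isomorphism $W\times\A^1\to\Delta_a\times\A^n$.

Put $c=\sum_{i=0}^{a-1}(\xi_1\eta_1)^i$ and define $\psi:Q\to Q$ by
\[\psi(\xi,\eta)=\big((\xi_1^a,\xi_2,\ldots,\xi_n),\,(\eta_1^a,c\eta_2,\ldots,c\eta_n)\big).\]
This morphism is pointed and has degree $a$, so $\psi^*G\cong X_a$. We can view $W$ as the variety of pairs $((\xi,\eta),g)\in Q\times\SL_n$ with $ge_1=(\xi_1^a,\xi_2,\ldots,\xi_n)$. It is then the torsor over $Q$ under the stabilizer $H\ltimes\mathbb{G}_a^{n-1}$ of $e_1$ that is induced from the $H$-torsor $\psi^*G\subset W$. Hence $W\cong X_a\times\A^{n-1}$.
\end{proof}

\begin{example}
Take $n=5$. Then $U_5=\{1,17\}$, so $X_{17}\times X_{17}\cong\SL_5\times\SL_5$. We also have $X_{17}\cong X_7$, because $17\equiv-7\pmod{24}$ and $\phi_{-1}=-s_o$ is an automorphism of $Q$. So the hypersurface $Y=\Delta_7\times\A^5$ of $\A^{30}$ satisfies
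\[Y\times Y\cong(\SL_5\times\A^5)\times(\SL_5\times\A^5),\]
although $Y$ is not homotopy equivalent to any Lie group.
\end{example}

\begin{rem}
The variety $X$ of Theorem A is a retract of the group $G\times G$. It therefore has a multiplication morphism $X\times X\to X$ with a two-sided unit, and so it is an exotic finite $H$-space in the category of affine varieties.
\end{rem}

\begin{rem}
The congruence $a\equiv1\pmod8$ is used only in Lemma \ref{lem:word}. We have not decided whether Proposition \ref{prop:isos} holds for $a\equiv\pm3\pmod8$, and we do not treat simple groups of the other types.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AFH} A. Asok, J. Fasel and M. J. Hopkins, \emph{Localization and nilpotent spaces in $\A^1$-homotopy theory}, Compos. Math. 158 (2022), 654--720; arXiv:1909.05185.

\bibitem{AHW} A. Asok, M. Hoyois and M. Wendt, \emph{Affine representability results in $\A^1$-homotopy theory II: principal bundles and homogeneous spaces}, Geom. Topol. 22 (2018), 1181--1225; arXiv:1507.08020.

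\bibitem{Bo} A. Borel, \emph{Topology of Lie groups and characteristic classes}, Bull. Amer. Math. Soc. 61 (1955), 397--432.

\bibitem{Du} A. Dubouloz, \emph{On the cancellation problem for algebraic tori}, Ann. Inst. Fourier 66 (2016); arXiv:1412.2213.

\bibitem{DP} A. Dubouloz and P.-M. Poloni, \emph{Affine-ruled varieties without the Laurent cancellation property}, Bull. Lond. Math. Soc. 48 (2016); arXiv:1509.07803.

\bibitem{GN} N. Gupta and T. Nagamine, \emph{Retracts of Laurent polynomial rings}, arXiv:2301.12681.

\bibitem{HMR} P. Hilton, G. Mislin and J. Roitberg, \emph{Sphere bundles over spheres and non-cancellation phenomena}, J. London Math. Soc. (2) 6 (1972), 15--23.

\bibitem{HR} P. Hilton and J. Roitberg, \emph{On principal $S^3$-bundles over spheres}, Ann. of Math. 90 (1969), 91--107.

\bibitem{Mo} F. Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

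\bibitem{MV} F. Morel and V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999), 45--143.

\bibitem{Poo} B. Poonen, \emph{The Grothendieck ring of varieties is not a domain}, Math. Res. Lett. 9 (2002), 493--497.

\bibitem{Pop} V. L. Popov, \emph{Underlying varieties and group structures}, Izv. Math. 86 (2022); arXiv:2105.12861.

\bibitem{Si} A. J. Sieradski, \emph{Square roots up to homotopy type}, Amer. J. Math. 94 (1972), 73--81.

\bibitem{SE} N. E. Steenrod and D. B. A. Epstein, \emph{Cohomology operations}, Ann. of Math. Studies 50, Princeton Univ. Press, 1962.

\bibitem{Su} A. A. Suslin, \emph{On stably free modules}, Math. USSR-Sb. 31 (1977), 479--491.

\bibitem{Za1} A. Zabrodsky, \emph{On the construction of new finite CW $H$-spaces}, Invent. Math. 16 (1972), 260--266.

\bibitem{Za2} A. Zabrodsky, \emph{On the genus of finite CW $H$-spaces}, Comment. Math. Helv. 49 (1974), 48--64.

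\end{thebibliography}

\end{document}
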